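\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{On the optimal failure probability of symmetric rendezvous on the complete graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players with no common numbering of $n$ locations visit one location each per round, and they must use the same randomised strategy. We ask how small the probability can be that they have not met after $t$ rounds.

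For random visits and for the Anderson--Weber strategy this probability is $e^{-\Theta(t/n)}$. The codes of Dani, Hayes, Moore and Russell bring it down to $(\log n)^{-\Omega(t/n)}$. In all these bounds the rate of decay vanishes as $n$ grows.

We show that the optimal rate does not depend on $n$. For every $n\geq2$, the least failure probability is $2^{-t+O_n(\sqrt t\log t)}$, so in the long run each round halves it, just as with two locations. We also show that a failure probability of $2^{-\Omega(t/\sqrt n)}$ is attainable once $t$ exceeds a fixed power of~$n$. Neither bound requires a common clock. It follows that deterministic players with distinct labels from $\{1,\ldots,L\}$ can meet within $(1+o(1))\log_2L$ rounds as $L\to\infty$, which is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rendezvous search goes back to two questions raised by Alpern in 1976 (see~\cite{Alpern02}). In the \emph{astronaut problem}, two players look for each other on a sphere. In the \emph{telephone problem}, they choose in every round one of $n$ locations, which they have numbered independently, and they win when their choices coincide. If roles can be assigned in advance, then the second problem is easy: one player waits and the other tours all locations. This \emph{wait-for-mommy} pair succeeds within $n$ rounds, and its expected waiting time of $\frac{n+1}{2}$ is optimal~\cite{AndersonW90}. In the \emph{symmetric} game both players must use the same randomised strategy.

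Most work on the symmetric game concerns the expected waiting time. Anderson and Weber~\cite{AndersonW90} obtained about $0.829n$ by letting each player toss a biased coin, every $n-1$ rounds, to decide between waiting and touring. Their strategy is optimal for $n=2$ and, by a theorem of Weber~\cite{Weber12}, for $n=3$. Bonamy, Pilipczuk and Sereni~\cite{BPS} proved that symmetry costs a constant factor for every $n$, and Dani, Hayes, Moore and Russell~\cite{DHMR} gave the asymptotic lower bound $0.638n$. Cembrano, Fischer and Klimm improved on the Anderson--Weber strategy for every $n\geq4$~\cite{CFK1}, and then also asymptotically~\cite{CFK2}. Du~\cite{Du} also gave an asymptotic improvement, and placed the leading constant between $0.8115$ and $0.8285$. The optimal expected time is not known for any $n\geq4$.

Symmetry has a second effect: no deadline can be met with certainty, since the two players may make the same random choices. Dani et al.~\cite{DHMR} therefore proposed to minimise the probability of not meeting within $t$ rounds. They solved this problem asymptotically for $t\leq n$, and showed that the failure probability can tend to zero with $t=\alpha n$ exactly when $\alpha\geq4$. Their tool is a \emph{rendezvous code}, a family of schedules any two of which contain a wait-for-mommy pair. Repeating their code gives failure probability $(\log n)^{-\Omega(t/n)}$, and they suggested that much better constructions should exist. To our knowledge, no better bound for long deadlines has appeared, and the optimal rate of decay has not been determined for $n\geq3$.

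\paragraph*{Our contribution.}
We determine this rate for every $n$. The least failure probability after $t$ rounds is
\[
2^{-t+O_n(\sqrt t\log t)};
\]
see Theorem~\ref{thm:main} in Section~\ref{sec:model}. Thus each round can halve the failure probability in the long run, although in any given round the players are at the same location with probability only $1/n$.

The error term is small only when $t$ is very large compared with $n$. Theorem~\ref{thm:poly} shows that a polynomial gain over the rate $1/n$ is available much earlier: for $t\geq n^{16}$ the failure probability can be made $2^{-\Omega(t/\sqrt n)}$. No code built from wait-for-mommy pairs can achieve this (Remark~\ref{rem:wfm}).

In Section~\ref{sec:cons} we show that both bounds survive an unknown delay between the players and give deterministic algorithms for labelled players. We also show that the optimal rate is compatible with an expected waiting time arbitrarily close to the optimum. On any connected graph, and on the astronauts' sphere, we obtain a rate that depends only on the diameter. We do not improve the bounds on the expected waiting time, and we do not know whether the factor $\sqrt n$ in Theorem~\ref{thm:poly} is optimal.

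Here is the idea of the construction. Suppose first that the players knew the permutation $\pi$ that relates their numberings. In each round they could take a common location $w$ and each go to $w$ or to $\pi(w)$, according to a private bit. This would be essentially the game on two locations. As $\pi$ is unknown, we need a single family of schedules that looks like this for all $n!$ permutations at once. We place the rounds in a planar grid and impose one parity check for each translate of a convex polygon that has one vertex per permutation. Sweeping the grid in the direction of the vertex of $\pi$, we find that at the first place where two schedules differ, they use the same pair $w,\pi(w)$. All permutations share the same checks, so only the boundary of the grid is wasted.

The problem is close to the theory of Sperner capacity. Gargano, K\"orner and Vaccaro~\cite{GKV93,GKV94} determined the capacity of a finite family of directed graphs, by a first-difference argument that reads a word forwards for one graph and backwards for another. Their theorem, together with the rank bound of~\cite{Blokhuis,CFGLS} (see also~\cite{Alon}), can be used to derive the leading term $2^{-t+o(t)}$, though we have not seen it applied to rendezvous. Our construction is a two-dimensional form of their argument. Its error term is explicit and polynomial in the number of graphs, and this is what makes Theorem~\ref{thm:poly} possible. Parity checks that determine each corner of a window from the other corners are familiar from Ledrappier's shift~\cite{Ledrappier}.

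\section{The model and the problem}\label{sec:model}

We use the vocabulary of~\cite{BPS}. Fix $n\geq2$ and write $[n]=\{1,\ldots,n\}$. A \emph{tactic} of length $t$ is a function $\tau\colon[t]\to[n]$, which lists the locations that a player visits, in her own numbering. A \emph{strategy} is a probability distribution on tactics. The two numberings are related by a permutation $\pi$ of $[n]$, called the \emph{binding}. An ordered pair of tactics $(\tau,\tau')$ \emph{meets under $\pi$} if
\[
\pi(\tau(i))=\tau'(i)\qquad\text{for some }i\in[t].
\]
The players learn nothing before they meet, so adaptive strategies need not be considered.

In the symmetric game, the players draw their tactics independently from the same strategy, and the binding is uniformly random and independent of the tactics. Let $p_n(t)$ be the minimum, over all strategies of length $t$, of the probability that they do not meet. Throughout, $\log$ denotes the binary logarithm. Our main results are the following.

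\begin{theorem}\label{thm:main}
For all $n\geq2$ and $t\geq2$,
\[
\tfrac13\cdot2^{-t}\ \leq\ p_n(t)\ \leq\ 2^{-t+10\,(n!)^{3/2}\sqrt t\,\log t}.
\]
In particular, $p_n(t)^{1/t}\to\frac12$ as $t\to\infty$, for every $n\geq2$.
\end{theorem}

\begin{theorem}\label{thm:poly}
For all integers $k\geq1$, $n\geq24k$ and $t\geq n^{16k}$,
\[
p_n(t)\ \leq\ 2^{-\frac{t}{480}\sqrt{k/n}}.
\]
\end{theorem}

The case $k=1$ is the bound announced above for polynomial deadlines. Larger values of $k$ interpolate between it and Theorem~\ref{thm:main}. Both upper bounds will be proved for every fixed binding, not only on average. We have not optimised the constants.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Codes}

All our strategies are uniform distributions on sets of the following kind.

\begin{definition}
A \emph{code} of length $t$ is a set of tactics of length $t$ in which every ordered pair of distinct tactics meets under every binding. The largest size of such a code is denoted by $N_n(t)$.
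\end{definition}

Players who draw uniformly from a code can fail only by drawing the same tactic. Moreover, the concatenations of tactics from two codes form a code. Hence
\begin{equation}\label{eq:basic}
p_n(t)\leq\frac1{N_n(t)}\qquad\text{and}\qquad N_n(t+t')\geq N_n(t)\,N_n(t').
\end{equation}
In particular, $N_n(t)$ is non-decreasing in $t$. Recall that a \emph{derangement} is a permutation with no fixed point. The next two lemmas contain the two halves of the theorem.

\begin{lemma}\label{lem:lower}
Let $\pi$ be a derangement. Two tactics drawn independently from the same strategy of length $t$ fail to meet under $\pi$ with probability at least $2^{-t}$.
\end{lemma}

\begin{lemma}\label{lem:code}
For all $t\geq2$, we have $\log N_n(t)\geq t-10\,(n!)^{3/2}\sqrt t\,\log t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:lower} and~\ref{lem:code}]
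A uniformly random permutation of $[n]$ is a derangement with probability $\sum_{j=0}^n(-1)^j/j!\geq\frac13$, so Lemma~\ref{lem:lower} gives the lower bound. The upper bound follows from~\eqref{eq:basic} and Lemma~\ref{lem:code}.
\end{proof}

\subsection{Low rank gives high probability of no rendezvous}

We combine the rank argument of~\cite{Blokhuis,CFGLS} with a weighted form of the random-ordering proof of the Caro--Wei bound (see~\cite{AlonSpencer}).

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\sigma$ be the strategy. Define a real matrix $M$, indexed by the tactics in the support of $\sigma$, by
\[
M(\tau,\tau')=\prod_{i=1}^t\bigl(\pi(\tau(i))-\tau'(i)\bigr).
\]
Expanding the product writes $M$ as a sum of $2^t$ matrices of rank at most one, so its rank is at most $2^t$. The entry $M(\tau,\tau')$ is zero exactly when $(\tau,\tau')$ meets under $\pi$. Put $U(\tau)=\{\tau'\colon M(\tau,\tau')\neq0\}$. Since $\pi$ is a derangement, $\tau\in U(\tau)$.

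Give each tactic $\tau$ an independent exponential random variable $\xi_\tau$ of rate $\sigma(\tau)$. Let $I$ be the set of those $\tau$ for which $\xi_\tau$ is the smallest of the values $\xi_{\tau'}$ with $\tau'\in U(\tau)$. If $\tau,\tau'\in I$ and $\xi_{\tau'}<\xi_\tau$, then $M(\tau,\tau')=0$. So, after ordering $I$ by $\xi$, the submatrix of $M$ on $I\times I$ is almost surely triangular with non-zero diagonal. Therefore $|I|\leq2^t$, and
\[
\sum_\tau\frac{\sigma(\tau)}{\sigma(U(\tau))}=\Exp|I|\leq2^t.
\]
The probability of not meeting is $\sum_\tau\sigma(\tau)\,\sigma(U(\tau))$. By the Cauchy--Schwarz inequality, the product of these two sums is at least $\bigl(\sum_\tau\sigma(\tau)\bigr)^2=1$. The lemma follows.
\end{proof}

Applying the lemma to the uniform distribution on a code, we also get
\begin{equation}\label{eq:upperN}
N_n(t)\leq2^t.
\end{equation}

\subsection{Parity checks control the first difference in many directions}\label{sec:grid}

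The next lemma is the main step in both of our constructions. For positive integers $a$ and $b$, let $R=[a]\times[b]$, and call its elements \emph{cells}. For a positive integer $j$, define the linear form
\[
\lambda_j(c_1,c_2)=2jc_1-c_2.
\]
A \emph{$j$-level} is a non-empty set of the form $\{c\in R\colon\lambda_j(c)=\ell\}$. We order the $j$-levels by increasing $\ell$.

\begin{lemma}\label{lem:grid}
Let $\Omega$ be a non-empty finite set, let $K,m,a,b$ be positive integers, and let $f_1,\ldots,f_m\colon\Omega\to\Z_K$ be arbitrary maps. There is a set $X\subseteq\Omega^R$ with
\[
\log|X|\ \geq\ ab\log\frac{|\Omega|}{K}-(m^2a+mb+m^3)\log K
\]
and the following property. For all distinct $x,y\in X$ and every $j\in[m]$, we have $f_j(x_c)=f_j(y_c)$ for every cell $c$ of the first $j$-level on which $x$ and $y$ differ.
\end{lemma}

\begin{proof}
For $i\in[m]$, put $v_i=(i,i^2)$. Since $\lambda_j(v_i)=j^2-(i-j)^2$, we have
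\begin{equation}\label{eq:extreme}
\lambda_j(v_i)<\lambda_j(v_j)\qquad\text{whenever }i\neq j.
\end{equation}
Let $Z$ be the set of all $z\in\Z^2$ such that $z+v_i\in R$ for some $i\in[m]$. Then $|Z|\leq(a+m)(b+m^2)$. For $z\in Z$ and $x\in\Omega^R$, define the check
\[
h_z(x)=\sum_{i\in[m]\colon z+v_i\in R}f_i(x_{z+v_i})\ \in\ \Z_K.
\]
The vector $(h_z(x))_{z\in Z}$ takes at most $K^{|Z|}$ values. Let $X$ be a largest subset of $\Omega^R$ on which this vector is constant. Then $|X|\geq|\Omega|^{ab}/K^{(a+m)(b+m^2)}$, which is the stated bound.

Now take distinct $x,y\in X$, an index $j\in[m]$, and a cell $c$ of the first $j$-level on which $x$ and $y$ differ. Put $z=c-v_j$, so that $z\in Z$. By~\eqref{eq:extreme}, every cell $z+v_i\in R$ with $i\neq j$ lies on an earlier $j$-level than $c$, and so $x$ and $y$ agree on it. Cancelling the corresponding terms in $h_z(x)=h_z(y)$ leaves $f_j(x_c)=f_j(y_c)$.
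\end{proof}

Note that the main term of the bound does not depend on $m$. The number of maps affects only the boundary term.

\subsection{Wrapping up the proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $m=n!$, and let $\pi_1,\ldots,\pi_m$ be all the permutations of $[n]$. Put $w=m^{3/2}\sqrt t$. If $t<m^3$, then $w>t$ and there is nothing to prove. So assume $t\geq m^3$, and set
\[
a=\bigl\lceil\sqrt{t/m}\,\bigr\rceil,\qquad b=\lfloor t/a\rfloor.
\]

Let $\Omega=[n]\times\{0,1\}$. We call the two coordinates of an element of $\Omega$ its \emph{location} and its \emph{bit}. Identify $[n]$ with $\Z_n$, and define
\[
f_j(u,0)=u,\qquad f_j(u,1)=\pi_j^{-1}(u).
\]
Each fibre of $f_j$ thus has the form $\{(u,0),(\pi_j(u),1)\}$. Let $X$ be given by Lemma~\ref{lem:grid} with $K=n$, and note that $|\Omega|/K=2$.

The \emph{weight} of $x\in X$ on a level is the sum of the bits of $x$ on that level. For each $j\in[m]$ there are at most $2ma+b$ different $j$-levels, and each has at most $a$ cells. Hence there is a subset $Y\subseteq X$, all of whose members have the same weight on every $j$-level for every $j\in[m]$, such that
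\begin{equation}\label{eq:count}
\log|Y|\ \geq\ ab-(m^2a+mb+m^3)\log n-m(2ma+b)\log(a+1).
\end{equation}
Fix an ordering of the cells, and turn each $x\in Y$ into the tactic of length $ab$ that lists its locations in this order.

We claim that these tactics form a code. Take distinct $x,y\in Y$ and a binding $\pi_j$, and consider the first $j$-level on which $x$ and $y$ differ. For every cell $c$ of this level, $x_c$ and $y_c$ lie in the same fibre of $f_j$. The two elements of a fibre have different bits, so the bits of $x$ and $y$ differ somewhere on the level. As the two weights are equal, the level contains a cell $c$ where $x$ has bit $0$ and $y$ has bit $1$. At this cell,
\[
x_c=(u,0)\qquad\text{and}\qquad y_c=(\pi_j(u),1)
\]
for some $u$. So the tactics of $x$ and $y$, in this order, meet under $\pi_j$. Taking $\pi_j$ to be a derangement also shows that the two tactics are distinct. This proves the claim, and since $ab\leq t$ we get $N_n(t)\geq|Y|$.

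It remains to estimate~\eqref{eq:count}. We have $a\leq2\sqrt{t/m}$ and $b\leq\sqrt{tm}$, so
\[
m^2a\leq2w,\qquad mb\leq w,\qquad m^3\leq w,\qquad ab\geq t-a\geq t-w.
\]
Moreover $n\leq t$ and $a+1\leq t$, because $t\geq m^3\geq8$. Therefore
\[
\log|Y|\geq t-w-4w\log t-5w\log t\geq t-10w\log t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}

The grid above is large because the polygon has $n!$ vertices. To obtain codes of polynomial length, we restrict each grid to a set of about $\sqrt n$ locations. By the birthday paradox, a random set of this size often contains a pair $\{u,\pi(u)\}$, and there are only polynomially many candidates for that pair. We then combine many such sets by a standard concatenation with a Reed--Solomon code.

Throughout this section we fix $k\geq1$ and $n\geq24k$, and we put
\[
q=\sqrt{24k/n},\qquad s=\min\bigl(n,\lfloor6qn\rfloor\bigr),\qquad J=18n^2.
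\]
Then $q\leq1$ and $2k\leq s\leq30\sqrt{kn}$. A set $S\subseteq[n]$ is \emph{good} for a derangement $\pi$ if it contains $k$ pairwise disjoint pairs of the form $\{u,\pi(u)\}$.

\subsection{A good set gives a code of rate \texorpdfstring{$k/(2s)$}{k/(2s)}}

Let $m$ be the number of ways to choose $k$ pairwise disjoint pairs in a set of size $s$, so that $m\leq n^{2k}$. Put $N=36m^3n^4$.

\begin{lemma}\label{lem:inner}
For every $S\subseteq[n]$ of size $s$, there is a set $C_S$ of $2^{kN/2}$ tactics of length $sN$ such that every ordered pair of distinct members of $C_S$ meets under every derangement for which $S$ is good.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of \emph{tours} of $S$, that is, of bijections $[s]\to S$. Let $P_1,\ldots,P_m$ be the collections of $k$ pairwise disjoint pairs in $S$. The transpositions of the pairs in $P_j$ generate a group $H_j$ of order $2^k$, which acts freely on $\Omega$ by composition. This action has $K=s!/2^k$ orbits. Number them by the elements of $\Z_K$, and let $f_j$ send a tour to the number of its orbit.

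Apply Lemma~\ref{lem:grid} with $a=6mn^2$ and $b=ma$. We have $ab=N$, $|\Omega|/K=2^k$ and $\log K\leq n^2$. Hence
\[
\log|X|\ \geq\ kN-3m^2a\cdot n^2\ =\ kN-N/2\ \geq\ kN/2.
\]
Turn each $x\in X$ into a tactic of length $sN$ by concatenating its tours in a fixed order of the cells. Let $C_S$ consist of $2^{kN/2}$ of these tactics.

Suppose that $S$ is good for $\pi$, as witnessed by $P_j$, and let $x,y\in X$ be distinct. By Lemma~\ref{lem:grid}, there is a cell $c$ with $x_c\neq y_c$ and $f_j(x_c)=f_j(y_c)$. Thus $y_c=g\circ x_c$ for some $g\in H_j$ other than the identity, and $g$ exchanges the elements of some pair $\{u,\pi(u)\}\in P_j$. In the round in which the tour $x_c$ visits $u$, the tour $y_c$ visits $\pi(u)$. So the two tactics meet under $\pi$.
\end{proof}

\subsection{Finding many good sets}

\begin{lemma}\label{lem:sets}
There are sets $S_1,\ldots,S_J\subseteq[n]$, each of size $s$, such that for every derangement $\pi$, more than $J/2$ of them are good for $\pi$.
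\end{lemma}

\begin{proof}
Form a random set $S'$ by including each location independently with probability $q$. If $|S'|\leq s$, then let $S$ be a superset of $S'$ of size $s$. Otherwise let $S=[s]$. By Markov's inequality, the second case has probability at most $\frac16$.

Fix a derangement $\pi$. A cycle of $\pi$ of length $\ell\geq2$ contains $\lfloor\ell/2\rfloor\geq\ell/3$ pairwise disjoint pairs $\{u,\pi(u)\}$, so we can fix at least $n/3$ such pairs in total. The number of them contained in $S'$ is binomial, with mean $\mu\geq q^2n/3=8k$. By Chebyshev's inequality, it is less than $k$ with probability at most
\[
\frac{\mu}{(7\mu/8)^2}\leq\frac8{49}<\frac16.
\]
Hence $S$ is good for $\pi$ with probability at least $\frac23$.

Let $S_1,\ldots,S_J$ be independent copies of $S$. By Hoeffding's inequality, the probability that at most $J/2$ of them are good for $\pi$ is at most $e^{-2J/36}=e^{-n^2}$. Since $n!<e^{n^2}$, a union bound over $\pi$ finishes the proof.
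\end{proof}

\subsection{Wrapping up the proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $S_1,\ldots,S_J$ be given by Lemma~\ref{lem:sets}. Let $\mathbb F$ be the field with $2^{kN/2}$ elements. As $|\mathbb F|\geq J$, we may fix distinct points $\zeta_1,\ldots,\zeta_J\in\mathbb F$. For each $i\in[J]$, fix a bijection $\phi_i\colon\mathbb F\to C_{S_i}$, where $C_{S_i}$ comes from Lemma~\ref{lem:inner}. To a polynomial $F$ over $\mathbb F$ of degree less than $J/2$, associate the tactic that visits $1,2,\ldots,n$ and then follows
\[
\phi_1(F(\zeta_1)),\ \phi_2(F(\zeta_2)),\ \ldots,\ \phi_J(F(\zeta_J)).
\]

Take two distinct polynomials and a binding $\pi$. If $\pi$ has a fixed point, then their tactics meet in the first $n$ rounds. Otherwise, more than $J/2$ of the sets $S_i$ are good for $\pi$, while the polynomials agree at fewer than $J/2$ of the points $\zeta_i$. So they disagree at some $\zeta_i$ with $S_i$ good for $\pi$, and the tactics meet by Lemma~\ref{lem:inner}. We have thus built a code of size $2^{kJN/4}$ and length
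\[
t_0=n+JsN\leq2JsN\leq1296\,n^{6k+7}\leq n^{16k},
\]
where the last step uses $n\geq24$. For $t\geq n^{16k}$, it follows from~\eqref{eq:basic} that
\begin{equation}\label{eq:polycode}
\log N_n(t)\ \geq\ \Bigl\lfloor\frac t{t_0}\Bigr\rfloor\frac{kJN}4\ \geq\ \frac{t}{2t_0}\cdot\frac{kJN}4\ \geq\ \frac{tk}{16s}\ \geq\ \frac t{480}\sqrt{\frac kn}.
\end{equation}
Since $p_n(t)\leq1/N_n(t)$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:wfm}
The rendezvous codes of~\cite{DHMR} satisfy a stronger condition than ours. For any distinct $\tau,\tau'$, there must be $n$ rounds in which $\tau$ visits every location while $\tau'$ is constant. Such a code has at most $n^2(en)^{2t/n}$ members, so its rate is $O(\frac{\log n}n)$.

Indeed, every tactic has two locations that together receive at most $2t/n$ visits. Record these locations and the rounds in which each is visited. There are at most $n^2\sum_{i\leq2t/n}\binom ti2^i\leq n^2(en)^{2t/n}$ possible records. If $\tau$ and $\tau'$ have the same record, then $\tau'$ is at each of the two locations whenever $\tau$ is. So $\tau'$ is not constant on any set of rounds in which $\tau$ visits every location.
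\end{remark}

\section{Consequences}\label{sec:cons}

\subsection{Labelled players}

Suppose that the players have distinct labels from $[L]$ and run the same deterministic algorithm, whose only input is the player's own label. Let $D_n(L)$ be the least number of rounds within which they can be sure to meet.

\begin{corollary}\label{cor:labels}
For all $n\geq2$ and $L\geq4$,
\[
\log L\ \leq\ D_n(L)\ \leq\ \log L+O_n\bigl(\sqrt{\log L}\,\log\log L\bigr).
\]
Moreover, $D_n(L)=O(\sqrt n\log L+n^{16})$, with an absolute implied constant.
\end{corollary}

\begin{proof}
A correct algorithm gives distinct labels distinct tactics, because equal tactics do not meet under a derangement. Hence $D_n(L)$ is the least $t$ with $N_n(t)\geq L$. The first statement now follows from~\eqref{eq:upperN} and Lemma~\ref{lem:code}. The second follows from~\eqref{eq:polycode} with $k=1$ when $n\geq24$, and from the first statement when $n<24$.
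\end{proof}

\subsection{Players without a common clock}

Suppose now that one player may start an arbitrary, unknown number of rounds after the other. We count time from the later start. The next statement shows that this costs only a lower-order term in the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:poly} and of Corollary~\ref{cor:labels}.

\begin{proposition}\label{prop:async}
Let $r=\bigl\lfloor4n\sqrt{3t\ln(4nt)}\bigr\rfloor$, and assume that $r<t$. There are $N_n(t-r)$ infinite tactics of period $t$ such that any two distinct ones meet within $t$ rounds, for every binding and every delay.
\end{proposition}

\begin{proof}
We first find $2n$ pairwise disjoint sets $A_1,B_1,\ldots,A_n,B_n\subseteq\Z_t$, of total size at most $r$, such that $B_v-A_v$ contains every non-zero residue for each $v\in[n]$.

Put $\rho=\sqrt{3\ln(4nt)/t}$. The assumption $r<t$ gives $4n\rho<1$. Independently for each residue, place it in any given one of the $2n$ sets with probability $\rho$, and in none of them with the remaining probability. For $d\neq0$ the map $i\mapsto i+d$ is a derangement of $\Z_t$, so there are at least $t/3$ pairwise disjoint pairs $\{i,i+d\}$. Therefore
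\[
\Pb(d\notin B_v-A_v)\leq e^{-\rho^2t/3}=\frac1{4nt}.
\]
By Markov's inequality, the total size exceeds $4n\rho t$ with probability at most $\frac12$. As $\frac14+\frac12<1$, suitable sets exist.

In the rounds whose residue lies in $A_v$, a player visits location $1$. In those whose residue lies in $B_v$, she visits location $v$. She uses a fixed set of $t-r$ of the remaining residues to follow her member of a largest code of length $t-r$, and she visits location $1$ in all other rounds.

If the two clocks agree modulo $t$, then the code guarantees a meeting in any $t$ consecutive rounds. Otherwise, the second clock is ahead of the first by some $d\neq0$ modulo $t$. For $v=\pi(1)$, choose $i\in A_v$ with $i+d\in B_v$. When the first clock shows $i$, the players are at their locations $1$ and $\pi(1)$, and so they meet.
\end{proof}

\subsection{One strategy for all deadlines}

Consider strategies of infinite length, and let $T$ be the round of the first meeting. Let $w_n$ be the infimum of $\Exp T$ over all symmetric strategies.

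\begin{corollary}
For every $n\geq2$ and $\eps>0$, there is a symmetric strategy with $\Exp T\leq w_n+\eps$ and
\[
\Pb(T>t)\leq2^{-t+O_{n,\eps}(t^{2/3}\log t)}\qquad\text{for all }t\geq2.
\]
\end{corollary}

\begin{proof}
Let $\sigma^*$ be the strategy that proceeds in phases $j=2,3,\ldots$, and in phase $j$ follows a fresh uniformly random member of a largest code of length $j^2$. If phase $\ell$ is the last one completed by round $t$, then $\ell=O(t^{1/3})$ and $\sum_{j=2}^\ell j^2\geq t-(\ell+1)^2$. By Lemma~\ref{lem:code}, for every binding,
\[
\Pb(T>t)\leq\prod_{j=2}^\ell\frac1{N_n(j^2)}\leq2^{-t+O_n(t^{2/3}\log t)}.
\]
In particular, the expected waiting time of $\sigma^*$ is at most some constant $c_n$ for every binding.

Now take a strategy $\sigma$ with $\Exp T\leq w_n+\eps/2$, and choose $t_1$ such that $\Pb(T>t_1)\leq\eps/(2c_n)$ under $\sigma$. Following $\sigma$ for $t_1$ rounds and then switching to $\sigma^*$ gives both properties.
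\end{proof}

\subsection{Other search spaces}

Our codes make no assumption on the binding, so they also apply when movement is restricted. Consider the following two settings, in each of which a player knows her own position on her own map of the space.
\begin{itemize}
\item The space is a connected graph of diameter $D\geq1$. The maps differ by an automorphism, and in each round a player waits or crosses an edge.
\item The space is a sphere of geodesic diameter $D$. The maps differ by an isometry, the players move at speed at most one, and they meet on coming within a fixed distance $\delta>0$.
\end{itemize}

\begin{corollary}
In both settings, for every deadline $t\geq2$ there is a symmetric strategy with failure probability at most $2^{-t/D+O(\sqrt t\log t)}$. Only the implied constant depends on the number of vertices, or on $\delta$.
\end{corollary}

\begin{proof}
On a graph, use the vertices as locations, allow $D$ rounds for each step of a code, and apply Lemma~\ref{lem:code}.

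On the sphere, take a partition into $n\geq2$ measurable regions $Z_1,\ldots,Z_n$ of equal area and of diameter at most $\delta/2$, and choose points $z_u\in Z_u$. Let $g$ be the isometry from the first player's map to the second player's map. By comparing areas, the images under $g$ of any $j$ regions intersect at least $j$ regions. Hall's theorem therefore gives a permutation $\pi$ with $g(Z_u)\cap Z_{\pi(u)}\neq\emptyset$ for all $u$. Then $g(z_u)$ is within distance $\delta$ of $z_{\pi(u)}$. So the players can use the points $z_u$ as locations, again allowing time $D$ for each step.
\end{proof}

Two questions remain open. Can the rate $1/\sqrt n$ of Theorem~\ref{thm:poly} be improved by a power of $n$ while $t$ stays polynomial in $n$? And how fast does $2^tp_n(t)$ really grow for fixed $n$?

\end{document}
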